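\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\pmt}[1]{{\begin{pmatrix} #1 \end{pmatrix}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Intrinsic Invariants of Cross Caps via Theorema Egregium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R45; Secondary 53A05.}
\keywords{cross cap, Gaussian curvature, area element, intrinsic invariant}

\begin{document}
\begin{abstract}
 Hasegawa, Honda, Naokawa, Umehara and Yamada proved that the three
 second order coefficients in the normal form of a cross cap are
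 determined by its first fundamental form.
 We give a short proof of this theorem.
 After a linear change of coordinates dictated by the metric,
 the three coefficients can be read from the leading terms of
 the area element and the Gaussian curvature.
 Closed formulas valid in any oriented coordinate system follow.
\end{abstract}
\maketitle

\section{Introduction}
Let $f:U\to\R^3$ be a $C^\infty$-map on an oriented domain
$U\subset\R^2$.
We say that $f$ has a {\it cross cap\/} at $p\in U$ if local
diffeomorphisms of the source and the target transform its germ at $p$
into the germ of $(u,uv,v^2)$ at the origin.
West \cite{W} showed (see also \cite{FH}) that, after a rotation and a
translation of $\R^3$, such a map takes the form
\begin{equation}\label{eq:normal}
  f(u,v)=\biggl(u,\ uv+\frac{b_3}{6}v^3,
     \sum_{2\le i+j\le 3}\frac{a_{ij}}{i!\,j!}u^iv^j\biggr)+O(4),
  \qquad a_{02}>0,
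\end{equation}
in a suitable positively oriented coordinate system $(u,v)$ centered at
$p$. Here $O(m)$ stands for a smooth function whose derivatives of order
less than $m$ vanish at $p$.
The coefficients in \eqref{eq:normal} are invariants of the cross cap.
An invariant is called {\it intrinsic\/} if it can be recovered from the
first fundamental form $ds^2=df\cdot df$ on the oriented domain $U$.

Hasegawa, Honda, Naokawa, Umehara and Yamada \cite[Theorem 6]{HHNUY}
discovered that $a_{02}$, $a_{20}$ and $a_{11}$ are intrinsic.
Their proof starts from three formulas involving triple products of
derivatives of $f$. One must check that these formulas are independent
of the admissible coordinates, and then rewrite their ingredients in
terms of $ds^2$ by means of Gram determinants.
Together with Saji \cite{HHNSUY}, they extended the invariants to a
class of abstract metrics, called Whitney metrics, by constructing
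coordinates in which the whole $2$-jet of the metric has a prescribed
form.
In \cite{HNUY}, the three coefficients are recovered from such a
$2$-jet by solving nine equations.
An intrinsic formula for the axial curvature, which equals
$a_{20}-a_{11}^2/a_{02}$ at a cross cap, was given by
Oset Sinha and Saji \cite{OS}.

In this paper, we prove the theorem by normalizing only the value of
$ds^2$ at $p$ and the leading term of the area element.
This requires just a linear change of coordinates.
The normalized coordinates are unique to first order up to sign,
because an orientation preserving similarity of the plane which
preserves $dx^2$ is plus or minus the identity.
In these coordinates the area element displays $a_{02}$, and the
Gaussian curvature displays $a_{11}$ and $a_{20}a_{02}-a_{11}^2$.
The complete proof is in Section~\ref{sec:proof}.
Apart from \eqref{eq:normal}, which defines the invariants,
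it relies only on Gauss' Theorema Egregium.

The idea of relating the invariants to curvature and area is not new.
The leading term of the Gaussian curvature in the coordinates
\eqref{eq:normal} is due to Fukui and Hasegawa \cite{FH}, and its
dependence on the three invariants is treated in \cite{HHNUY,HHNSUY}.
The connection between $a_{02}$ and the Hessian of the determinant of
the metric is noted in \cite[Remark 7]{HHNUY}.
What we add is the choice of coordinates, which turns these two leading
terms into a proof.

The remaining sections are supplements.
Section~\ref{sec:formula} gives explicit formulas and treats Riemannian
ambient spaces.
Section~\ref{sec:deform} rederives the deformations of \cite{HHNUY}
which show that the theorem does not extend to the third order.

\section{The area element and the curvature of cross caps}
\label{sec:proof}

For a local coordinate system $(x,y)$, we write
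$ds^2=E\,dx^2+2F\,dx\,dy+G\,dy^2$ and $n:=f_x\times f_y$, and consider
the two smooth functions
\begin{equation}\label{eq:hk}
  h:=|n|^2=EG-F^2,\qquad
  k:=(n\cdot f_{xx})(n\cdot f_{yy})-(n\cdot f_{xy})^2 .
\end{equation}
The area element is $\sqrt h\,dx\,dy$. At regular points we have
$k=h^2K$, where $K$ is the Gaussian curvature.
A cross cap is an isolated singular point, so Theorema Egregium and
continuity show that $k$, like $h$, is determined by $ds^2$ near $p$.
A coordinate change with Jacobian $J$ multiplies $h$ by $J^2$ and $k$
by $J^4$.

\begin{definition}\label{def:round}
 A positively oriented coordinate system $(x,y)$ centered at $p$ is
 called {\it round\/} if
 \begin{enumerate}
  \item[(i)] $ds^2=dx^2$ at $p$, and
  \item[(ii)] $h=\lambda(x^2+y^2)+O(3)$ for some constant $\lambda>0$.
 \end{enumerate}
\end{definition}

This definition involves nothing but $ds^2$ and the orientation.

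\begin{theorem}\label{thm:main}
 A cross cap admits round coordinate systems, and in each of them
 \begin{equation}\label{eq:main}
   h=\frac{x^2+y^2}{a_{02}^2}+O(3),\qquad
   k=\frac{(a_{20}a_{02}-a_{11}^2)x^2+2a_{11}xy-y^2}{a_{02}^4}+O(3).
 \end{equation}
 Consequently, $a_{02}$, $a_{20}$ and $a_{11}$ are intrinsic.
\end{theorem}

\begin{proof}
 Put $a:=a_{02}$ and $c:=a_{20}a_{02}-a_{11}^2$.
 In the positively oriented coordinates $x:=u$, $y:=a_{11}u+av$,
 the normal form \eqref{eq:normal} becomes
 \[
   f=\Bigl(x,\ \frac{xy-a_{11}x^2}{a},\ \frac{cx^2+y^2}{2a}\Bigr)+O(3).
 \]
 Thus $f_x=(1,0,0)+O(1)$ and $f_y=(0,x,y)/a+O(2)$, which gives (i) and
 \[
   n=(0,-y,x)/a+O(2).
 \]
 At $p$, we also have
 \[
   f_{xx}=(0,-2a_{11},c)/a,\qquad
   f_{xy}=(0,1,0)/a,\qquad
   f_{yy}=(0,0,1)/a.
 \]
 Substituting into \eqref{eq:hk}, we obtain \eqref{eq:main}.
 In particular, $(x,y)$ is round.

 Let $(X,Y)$ be any round coordinate system, and let $T$ be the Jacobi
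 matrix of $(X,Y)$ with respect to $(x,y)$ at $p$.
 The coordinate change multiplies $h$ by a positive function, so (ii)
 gives $X^2+Y^2=\mu(x^2+y^2)+O(3)$ for some constant $\mu>0$.
 Since $\det T>0$, the matrix $T$ is a multiple of a rotation.
 By (i), its first row is $(\pm1,0)$.
 Hence $T$ is plus or minus the identity.
 Such a change does not alter the quadratic terms of $h$ and $k$,
 so \eqref{eq:main} holds for $(X,Y)$ as well.

 Finally, $h$ determines $a_{02}>0$ by \eqref{eq:main}.
 The coefficients of $xy$ and $x^2$ in $k$ then determine $a_{11}$ and
 $a_{20}$.
\end{proof}

\begin{remark}
 The orientation is needed only for the sign of $a_{11}$, and there it
 cannot be dispensed with.
 Indeed, the substitution $u\mapsto -u$ in \eqref{eq:normal}, followed
 by the half turn about the third axis, preserves $a_{02}$ and $a_{20}$
 and replaces $a_{11}$ by $-a_{11}$.
\end{remark}

\section{Formulas for the invariants of cross caps}
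\label{sec:formula}

The proof in \cite{HHNUY} also yields expressions for the invariants in
terms of derivatives of $E$, $F$ and $G$.
We now deduce such expressions from Theorem~\ref{thm:main}.
Take any positively oriented coordinate system centered at $p$, and
form the symmetric matrices
\[
   A:=\pmt{E&F\\F&G},\qquad
   P:=\frac12\Hess h,\qquad
   Q:=\frac12\Hess k
\]
at $p$. By \eqref{eq:main}, $P$ is positive definite. We set
\[
   \tau:=\tr(P^{-1}A),\qquad
   D:=\det\pmt{A_{11}&A_{12}&A_{22}\\
               Q_{11}&Q_{12}&Q_{22}\\
               P_{11}&P_{12}&P_{22}}.
\]

\begin{corollary}\label{cor:formula}
 The three invariants are given by
 \[
   a_{02}^2=\tau^3\det P,\qquad
   a_{20}a_{02}=-\frac{\tau^2\det Q}{\det P},\qquad
   a_{11}=\frac{D}{(\det P)^{3/2}}.
 \]
\end{corollary}

\begin{proof}
 In round coordinates, \eqref{eq:main} gives
 \[
   \tau=a_{02}^2,\qquad \det P=a_{02}^{-4},\qquad
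   \det Q=-a_{20}a_{02}^{-7},\qquad D=a_{11}a_{02}^{-6},
 \]
 so the formulas hold.
 Consider a coordinate change whose Jacobi matrix $T$ at $p$ has
 determinant $J>0$.
 It replaces $A$, $P$, $Q$ by $T^{t}AT$, $J^2\,T^{t}PT$,
 $J^4\,T^{t}QT$.
 The linear map $S\mapsto T^{t}ST$ on symmetric matrices has
 determinant $J^3$.
 Hence $\tau$, $\det P$, $\det Q$, $D$ are multiplied by
 $J^{-2}$, $J^6$, $J^{10}$, $J^9$, respectively, and the three
 right-hand sides are unchanged.
\end{proof}

\begin{remark}\label{rmk:jet}
 As in \cite{HHNUY}, only the $2$-jet of $ds^2$ enters these formulas.
 To see this, let
 $\Gamma_{ij}:=(f_{ij}\cdot f_x,\,f_{ij}\cdot f_y)$ be the Christoffel
 symbols of the first kind, which are linear in the first derivatives
 of $E$, $F$, $G$.
 The Gauss equation reads
 \[
   k=\Bigl(F_{xy}-\frac{E_{yy}+G_{xx}}2\Bigr)(EG-F^2)
      +B(\Gamma_{xy},\Gamma_{xy})-B(\Gamma_{xx},\Gamma_{yy}),
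 \]
 where
 $B(\alpha,\beta):=G\alpha_1\beta_1
   -F(\alpha_1\beta_2+\alpha_2\beta_1)+E\alpha_2\beta_2$.
 After a linear change we may assume $f_y(p)=0$.
 Then $G=O(2)$, while $F$ and the second components of the
 $\Gamma_{ij}$ are $O(1)$.
 In every term of $h$ and $k$ these orders add up to two.
 So $P$ and $Q$ involve only the quadratic part of $G$, the linear
 parts of the $O(1)$ factors, and the values at $p$ of the other
 factors. All of these are determined by the $2$-jet of $ds^2$.
\end{remark}

\begin{remark}
 The same proofs apply to a cross cap in a Riemannian $3$-manifold
 $(N^3,g)$.
 There the three invariants are defined by requiring that
 \eqref{eq:normal} hold modulo $O(3)$ in normal coordinates of $N^3$
 centered at $f(p)$ (cf.\ \cite[Section 3]{HHNUY}).
 Along $f$, the components of $g$ are Euclidean modulo $O(2)$, and its
 Christoffel symbols are $O(1)$.
 Thus the quadratic terms in \eqref{eq:hk} do not change if we use $g$
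 and covariant derivatives.
 By the Gauss equation, the intrinsic function $h^2K$ differs from the
 resulting $k$ by $h^2$ times a sectional curvature of $g$, which
 vanishes to order four at $p$.
 So Theorem~\ref{thm:main} and Corollary~\ref{cor:formula} remain valid,
 with $h^2K$ in place of $k$.
\end{remark}

\section{Isometric deformations of cross caps}
\label{sec:deform}

The following assertion is also due to \cite[Section 2]{HHNUY},
where the deformations are parametrized by spherical curves.
The method is the classical bending of a ruled surface along its
rulings, which we express by a field of rotations.

\begin{proposition}\label{prop:deform}
 Let $f_0(u,v):=(u,uv,a_{11}uv+a_{02}v^2/2)$, where $a_{02}>0$.
 Each $\omega\in C^\infty(\R)$ determines a map $f_\omega:\R^2\to\R^3$
 with a cross cap at the origin and with the same first fundamental form
 as $f_0$. No two of these maps differ by an isometry of $\R^3$, and
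 the invariants of $f_\omega$ satisfy
 \[
   a_{12}=(1+a_{11}^2)\,\omega(0),\qquad
   a_{03}=3a_{02}a_{11}\,\omega(0),\qquad
   b_3=-2a_{02}\,\omega(0).
 \]
 In particular, none of $a_{12}$, $a_{03}$, $b_3$ is intrinsic.
\end{proposition}

\begin{proof}
 Put $\xi(v):=(f_0)_u=(1,v,a_{11}v)$ and $n_0:=\xi\times(f_0)_v$.
 Define $R(v)\in\operatorname{SO}(3)$ by the linear differential
 equation
 \[
    R'X=\omega\,R(\xi\times X)\quad(X\in\R^3),\qquad
    R(0)=\operatorname{id}.
 \]
 Since $R'\xi=0$, the form $R\,df_0$ is closed.
 Its primitive $f=f_\omega$ with $f(0,0)=0$ is isometric to $f_0$, and
 \[
   f_{uu}=0,\qquad f_{uv}=R(f_0)_{uv},\qquad
   f_{vv}=R\bigl((f_0)_{vv}+\omega n_0\bigr).
 \]
 So $f$ has the same $2$-jet at the origin as $f_0$.
 There $f_v=0$ and $f_u$, $f_{uv}$, $f_{vv}$ are linearly independent,
 which is Whitney's criterion \cite{Wh} for a cross cap.
 An isometry of $\R^3$ carrying one $f_\omega$ to another fixes the
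 origin and these three vectors, and hence is the identity.
 The two functions $\omega$ then agree, because the second fundamental
 form of $f_\omega$ is that of $f_0$ plus $\omega|n_0|\,dv^2$.

 Finally, we integrate
 $f_v=(f_0)_v+\omega(0)v\,(1,0,0)\times(f_0)_v+O(3)$
 from $f(u,0)=(u,0,0)$ to get
 \[
   f=f_0+\omega(0)\Bigl(0,\
      -\frac{a_{11}}2uv^2-\frac{a_{02}}3v^3,\ \frac12uv^2\Bigr)+O(4).
 \]
 The substitution $v=w+\omega(0)a_{11}w^2/2$ turns this into
 \[
   f=f_0(u,w)+\omega(0)\Bigl(0,\ -\frac{a_{02}}3w^3,\
      \frac{1+a_{11}^2}2uw^2+\frac{a_{02}a_{11}}2w^3\Bigr)+O(4),
 \]
 which has the form \eqref{eq:normal} with the stated coefficients.
 When $a_{11}\ne0$, all three vary with $\omega(0)$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{FH}
 T.~Fukui and M.~Hasegawa,
 {\it Fronts of Whitney umbrella---a differential geometric approach
 via blowing up},
 J. Singul. {\bf 4} (2012), 35--67.
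\bibitem{HHNUY}
 M.~Hasegawa, A.~Honda, K.~Naokawa, M.~Umehara and K.~Yamada,
 {\it Intrinsic invariants of cross caps},
 Selecta Math. (N.S.) {\bf 20} (2014), 769--785; arXiv:1207.3853.
\bibitem{HHNSUY}
 M.~Hasegawa, A.~Honda, K.~Naokawa, K.~Saji, M.~Umehara and K.~Yamada,
 {\it Intrinsic properties of surfaces with singularities},
 Internat. J. Math. {\bf 26} (2015), 1540008; arXiv:1409.0281.
\bibitem{HNUY}
 A.~Honda, K.~Naokawa, M.~Umehara and K.~Yamada,
 {\it Isometric realization of cross caps as formal power series and
 its applications},
 Hokkaido Math. J. {\bf 48} (2019), 1--44; arXiv:1601.06265.
\bibitem{OS}
 R.~Oset Sinha and K.~Saji,
 {\it The axial curvature for corank $1$ singular surfaces},
 arXiv:1911.08823.
\bibitem{W}
 J.~West,
 {\it The differential geometry of the crosscap},
 Ph.D. thesis, University of Liverpool, 1995.
\bibitem{Wh}
 H.~Whitney,
 {\it The general type of singularity of a set of $2n-1$ smooth
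 functions of $n$ variables},
 Duke Math. J. {\bf 10} (1943), 161--172.
\end{thebibliography}
\end{document}
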